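\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\ket}{\rangle}
\newcommand{\bra}{\langle}
\newcommand{\up}{\uparrow}
\newcommand{\dw}{\downarrow}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Dielectric Breakdown in the Hubbard Chain:
A Rigorous Many-body Tunneling Bound
with the Optimal Strong-Coupling Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Carrier production by an electric field $F$ in the half-filled Hubbard chain
is bounded rigorously, with no two-level approximation and with all spin
excitations retained. For a large repulsion $U$ and a smoothly applied field,
the carrier density is at most $(C/U)^{2U/(F+C/U)}$, up to powers of $U$ and
of time, for every system size and magnetization. An exactly solvable case
shows that the underlying bound on the decay probability is optimal apart from
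the constant $C$. The exponent agrees to the same accuracy with the
Bethe-ansatz threshold, for which a closed form is obtained.
\end{abstract}

\maketitle

An insulator in an electric field is only metastable, since a pair of carriers
can pay for its energy by tunneling far enough apart. In a band insulator the
lifetime follows from a one-body problem. In a Mott insulator, as studied in
cuprate chains \cite{Taguchi} and tilted optical lattices \cite{Greiner}, the
pair has to tunnel through a medium of interacting spins, and we may ask how
much of the one-body picture survives.

A many-body Landau-Zener mechanism was proposed in refs.~\cite{Oka03}. Oka and
Aoki \cite{OA} took it to the thermodynamic limit of the Hubbard chain by
combining the Dykhne-Davis-Pechukas (DDP) formula \cite{DDP} with a
non-Hermitian Bethe ansatz \cite{Fukui}. They obtained a tunneling probability
$e^{-\pi F_{\rm th}/F}$, with the threshold $F_{\rm th}$ given by an integral.
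The theory has since been extended to ac fields \cite{Oka12} and to
sine-Gordon insulators \cite{Takasan}, and a threshold is seen numerically
\cite{numerics,LP}.

However, the DDP formula is a statement about two levels. Its use here
discards the multi-pair states and the gapless spin excitations, with no
estimate of the error. Lenar\v{c}i\v{c} and Prelov\v{s}ek \cite{LP} have
questioned the two-level reduction even for a single flipped spin. The
rigorous results known to us do not settle the matter. Prethermalization
theorems that treat the hopping as the perturbation \cite{ADHH,YL} guarantee a
lifetime of at most $e^{cU}$, however weak the field. Those that could treat
the field as the perturbation \cite{YL,Teufel,YSL} need a gap above the
initial state, which the spins close.

In this paper we prove a tunneling bound for the full Schr\"odinger dynamics
at strong coupling. With the hopping as the unit of energy, the amplitude per
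unit time for creating carriers is at most
\begin{equation}
\eta=U^2\left(\frac{C}{U}\right)^{\nu},\quad
\nu=\frac{U}{\tilde F},\quad \tilde F=F+\frac{C}{U},
\label{eq:eta}
\end{equation}
where $C$ is an absolute constant. This implies
$\pi F_{\rm th}\ge2U[\ln U-O(1)]$ in the thermodynamic limit, for
$(\ln U)/U\le F\le U/\ln U$. The spins enter only through $C$ and through a
shift of $F$ of the order of the exchange energy. We also show that no bound
valid for all spin states can have a larger coefficient of $U\ln U$.

That each of the $U/F$ tunneling steps should cost a factor $1/U$ is a
familiar heuristic \cite{Oka12}. To control it we use local Schrieffer-Wolff
transformations \cite{SW}, with resolvents of local Hamiltonians as in
refs.~\cite{BHM,FP}, and a superadiabatic iteration \cite{Nenciu}. We also use
the slow growth of supports in one dimension, a known source of logarithms in
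heating bounds \cite{Araki}. The new ingredient is a norm that weights each
step by the remaining height of the tunneling barrier. In this norm the
transformation can be continued up to the classical turning point.

We consider an open chain of $L\ge3$ sites with $L$ electrons, $M$ of which
have spin $\dw$,
\begin{equation}
H(t)=\sum_bT_b+\frac U2N+f(t)X .
\label{eq:H}
\end{equation}
Here $T_b=-\sum_\sigma(c^\dagger_{x+1\sigma}c_{x\sigma}+\mbox{h.c.})$ is the
hopping on the bond $b=(x,x+1)$. With $q_x=n_{x\up}+n_{x\dw}-1$, the operator
$N=\sum_xq_x^2$ counts doublons and holes, and $X=\sum_xxq_x$. The field has a
strength $0\le F\le U/4$ and varies slowly, in the sense that
\begin{gather}
|d^jf/dt^j|\le F\omega^j\quad(0\le j\le\kappa+1),
\label{eq:slow}\\
\kappa=\lceil2\nu\ln U\rceil,\qquad
\omega=\frac{\min(1,\tilde F)}{C\ln^3U},
\nonumber
\end{gather}
with continuous derivatives. A constant field qualifies. So does a step or a
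rectangular pulse of height $F$, convolved $\kappa+2$ times with a normalized
box of width $2/\omega$. The switching time is then polynomial in $U$.

Below, $c$ denotes absolute constants that may change from line to line. We
shall fix an absolute constant $\lambda\ge400$, then a large
$C\ge2\lambda^2$, and finally take $U$ large enough.

Even the groundstate contains virtual pairs, so $N$ does not count real
carriers. We therefore construct a unitary $W(t)$, locally close to the
identity, that removes the virtual pairs. With $P=1-Q$ the projector on $N=0$,
the carrier number and the projector on the insulating states are
\begin{equation}
\hat N=W^\dagger NW,\qquad \Pi=W^\dagger PW .
\end{equation}
The rotated state $\phi=W\psi$ evolves with
$\tilde H=WHW^\dagger+i\dot WW^\dagger$, which is obtained by conjugating
$H-i\partial_t$.

We start with the energy denominators. For an interval $I$ with $\ell$ bonds
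and $|I|=\ell+1$ sites, let $N_I,X_I,P_I,Q_I$ be the above operators defined
on $I$ alone. Every operator that we attach to $I$ acts in $I$ and conserves
the numbers of $\up$ and $\dw$ electrons there, so operators on disjoint
intervals commute. We call $Q_IOP_I+P_IOQ_I$ the off-diagonal part of $O$, and
the rest its diagonal part. Neither has a larger norm than $O$.

We split $T_b$ into its diagonal part $T_b^0$, which moves a carrier, and its
off-diagonal part $T_b^1$, which creates or annihilates a pair. Let
\begin{equation}
H_0=\sum_bT_b^0+\frac U2N+fX ,
\end{equation}
and let $h_I$ consist of the terms of $H_0$ inside $I$. It commutes with
$N_I$, and $h_IP_I=0$. Since $T_b^0$ has norm one and vanishes unless exactly
one end of $b$ is charged, $\sum_{b\subset I}T_b^0\ge-2N_I$. States that are
neutral in $I$ have $N_I/2$ doublons and $N_I/2$ holes, so that
$|X_I|\le\ell N_I/2$. On these states
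\begin{equation}
h_I\ge\tfrac12\Delta_\ell N_I,\qquad\Delta_\ell=U-4-F\ell .
\label{eq:gap}
\end{equation}
Thus $\Delta_\ell$ is the barrier that remains after $\ell$ steps. We stop
just short of the turning point, at $R=\lfloor\nu(1-1/\ln U)\rfloor$. For
large $U$,
\begin{equation}
R\ge3,\qquad\Delta_R\ge\frac{U}{2\ln U}+\frac{CR}{U}.
\label{eq:DR}
\end{equation}
The weights announced above are
\begin{equation}
w_\ell=g_1g_2\cdots g_\ell,\qquad
g_j=\begin{cases}\Delta_j/\lambda&(j\le R)\\4&(j>R),\end{cases}
\end{equation}
with $w_0=1$. From eqn.~(\ref{eq:DR}), $\Delta_1\ge U/2$ and $C\ge2\lambda^2$
we have
\begin{equation}
g_1\ge g_2\ge\cdots\ge4,\qquad g_1g_R\ge R .
\label{eq:g}
\end{equation}

To follow the time dependence we put $\tau=\kappa/g_R$ and define, for
$0\le p\le\kappa$,
\begin{equation}
\|O\|_p=\sup_t\sum_{j=0}^p\frac{\tau^j}{j!}\|\partial_t^jO(t)\| .
\end{equation}
This norm is submultiplicative by Leibniz's rule, and
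$\|\dot O\|_{p-1}\le(p/\tau)\|O\|_p\le g_R\|O\|_p$.

For $\ell\le R$, let $G_I$ be the inverse of $h_I$ on the neutral states with
$N_I>0$, and zero elsewhere. Equation~(\ref{eq:gap}), used in each sector of
$N_I$, gives $\|G_I\|\le1/\Delta_\ell$ and $\|X_IG_I\|\le\ell/\Delta_\ell$.
The derivatives of $G_I$ are read off from
\[
G_I(t+s)=\sum_{k\ge0}[f(t)-f(t+s)]^kG_I(t)[X_IG_I(t)]^k .
\]
Since $\kappa\le3\nu\ln U$, eqn.~(\ref{eq:DR}) gives
$\omega\tau\le6\lambda/(C\ln U)$. Each power of $k$ therefore costs a factor
of at most $F(e^{\omega\tau}-1)R/\Delta_R\le24\lambda/C\le1/2$, and
\begin{equation}
\|G_I\|_\kappa\le2/\Delta_\ell .
\label{eq:G}
\end{equation}
If $S_I$ is Hermitian and off-diagonal, then
\begin{equation}
A_I=[G_I,S_I]\quad\mbox{satisfies}\quad[A_I,h_I]=-S_I
\label{eq:hom}
\end{equation}
and is anti-Hermitian. Here we have used that $S_I$ acts only between states
that are neutral in $I$.

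We next need norms for sums $B=\sum_IB_I$, which we regard as families of
terms on intervals with $\ell\ge2$. Let $\beta_\ell$ be the largest
$\|B_I\|_p$ among the intervals of length $\ell$. We define
\begin{equation}
\tn{B}_p=\sum_{\ell\ge2}w_{\ell-1}\beta_\ell,\qquad
\tn{B}'_p=\sum_{\ell\ge2}w_\ell\beta_\ell ,
\end{equation}
the first for Hamiltonians and the second for generators. A commutator
$[A_I,B_{I'}]$ is attached to $I\cup I'$. The central estimate is the
following. If the lengths in $A$ are at most $R$ and those in $B$ at most
$mR$, then
\begin{equation}
\tn{[A,B]}_p\le2(4+m)\,\tn{A}'_p\,\tn{B}_p .
\label{eq:comm}
\end{equation}

To prove this, we fix the lengths $\ell,\ell'$ of two intersecting intervals
$I,I'$. We count their placements in a given union of length $k$, and compare
the weight $w_{k-1}$ with $w_\ell w_{\ell'-1}$.

(i) If neither interval contains the other, they lie at opposite ends of the
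union, which leaves two placements. By eqn.~(\ref{eq:g}),
\[
w_{k-1}\le w_\ell w_{k-1-\ell}\le4^{-(\ell+\ell'-k)}w_\ell w_{\ell'-1}.
\]
The sum over $k\le\ell+\ell'$ contributes at most $8/3$.

(ii) If $I'\subseteq I$, there are at most $R$ placements, and
$w_{k-1}=w_\ell/g_\ell\le w_\ell w_{\ell'-1}/(g_1g_R)$ because $\ell'\ge2$.
This contributes at most $1$.

(iii) If $I\subsetneq I'$, there are at most $mR$ placements, and
$w_{k-1}\le w_\ell w_{\ell'-1}/(g_1g_R)$ because $\ell\ge2$. This contributes
at most $m$.

With a factor 2 for the commutator we obtain eqn.~(\ref{eq:comm}). If the
lengths in $B$ are at most $2R$, the $j$th of a sequence of nested commutators
has $m=j+1$ and costs $2(j+5)\le12j$. Hence
\begin{equation}
\tn{\ad_{A_j}\cdots\ad_{A_1}B}_p\le j!\,12^j\,\tn{B}_p
\prod_{i=1}^j\tn{A_i}'_p .
\label{eq:nested}
\end{equation}

We now construct $W$ in two stages. Cases (ii) and (iii) required lengths of
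at least two, so we first remove $T_b^1$ with
\[
W_1=\prod_{b\ {\rm even}}e^{a_b}\prod_{b\ {\rm odd}}e^{a_b},\qquad
a_b=[G_b,T_b^1].
\]
Equation~(\ref{eq:G}) gives $\|a_b\|_\kappa\le c/U$. The same bound holds for
$\dot a_b=-\dot f\,[G_bX_bG_b,T_b^1]$, since
$\|\dot f\|_\kappa\le F\omega e^{\omega\tau}\le U$. We expand the conjugation
in commutators. The commutator of $a_b$ with $UN/2+fX-i\partial_t$ is
$-T_b^1+i\dot a_b$, and cancels $T_b^1$ up to $c/U$. Every other commutator
with $a_b$ acts on a local term, multiplies its norm by at most $c/U$, and
adds at most the bond $b$ to its support. Two layers cannot extend a support
beyond five bonds.

So $W_1$ turns $H$ into $H_0+V$, where the terms of $V$ are bounded by
$cU^{1-\ell}$ for $2\le\ell\le5$ and by $c/U$ for $\ell=1$. We attach each of
the latter to a two-bond interval containing it. As
$w_{\ell-1}\le(U/\lambda)^{\ell-1}$, we have $\tn{V}_\kappa\le c/\lambda$ with
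$c$ independent of $\lambda$. We fix $\lambda\ge400$ so that
$\tn{V}_\kappa\le1/2$.

In the second stage we set $W=e^AW_1$. The generator $A$ is given by
eqn.~(\ref{eq:hom}) in terms of a Hermitian, off-diagonal family $S$ with
$2\le\ell\le R$, which remains to be chosen. Then
\[
[A,H_0]+i\dot A=-S+D,
\]
where $D$ consists of $i\dot A$ and of the commutators of each $A_I$ with the
(at most two) hoppings $T_b^0$ that cross the ends of $I$. An interval of
length $\ell+1$ receives two such commutators, each with the weight $w_\ell$.
Therefore
\begin{equation}
\tn{A}'_p\le\frac4\lambda\tn{S}_p,\quad
\tn{D}_{p-1}\le5\tn{A}'_p\le\frac{20}{\lambda}\tn{S}_p .
\label{eq:AD}
\end{equation}
The rotated Hamiltonian is exactly
\begin{gather}
\tilde H=H_0-S+\Omega(S),\\
\Omega(S)=V+D+\sum_{j\ge1}\ad_A^j
\left[\frac{V}{j!}+\frac{D-S}{(j+1)!}\right].
\nonumber
\end{gather}
Both $A$ and $D$ are linear in $S$. By eqns.~(\ref{eq:nested}) and
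(\ref{eq:AD}), the series converges for $\tn{S}_p\le1$. On this ball, as a map
into the norm $\tn{\cdot}_{p-1}$, $\Omega$ has a Lipschitz constant of at most
\[
\frac{20}{\lambda}+\sum_{j\ge1}\left(\frac{48}{\lambda}\right)^j
\left(\frac j2+1+\frac{20}{\lambda}\right)<\frac12 .
\]
Since $\Omega(0)=V$, we also have $\tn{\Omega(S)}_{p-1}\le1$.

Let $S^{(0)}=0$, and let $S^{(j+1)}$ consist of the off-diagonal parts of the
terms of $\Omega(S^{(j)})$ with $\ell\le R$. Each iteration uses up one time
derivative and gains a factor $1/2$:
\[
\tn{S^{(j)}}_{\kappa-j}\le1,\quad
\tn{S^{(j+1)}-S^{(j)}}_{\kappa-j-1}\le2^{-j-1}.
\]
We choose $S=S^{(\kappa-1)}$, which completes the definition of $W$. It
depends on time only through the instantaneous values of $f$ and its
derivatives, so it is the same before and after a pulse. The terms $a_b$ and
$A_I$ that touch a given site have a total norm of at most $c/U$, whence
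\begin{equation}
\|W^\dagger q_x^2W-q_x^2\|\le c/U .
\label{eq:local}
\end{equation}
A real doublon or hole is thus counted by $\hat N$.

Let us see what is left of pair creation. We write
\begin{equation}
\tilde H=H_0+\sum_I(Z_I+Y_I+Y_I^\dagger),
\label{eq:normal}
\end{equation}
with $Z_I$ diagonal and $Y_I=Q_IY_IP_I$, and put $y_I=\|Y_I\|_0$. For
$\ell\le R$ the off-diagonal terms are those of
$S^{(\kappa)}-S^{(\kappa-1)}$, whose norm is at most
$2^{-\kappa}\le U^{-R}\le1/w_R$. For $\ell>R$ we have
$y_I\le1/w_{\ell-1}=4^{R+1-\ell}/w_R$. Hence
$\sum_{I\ni x}|I|y_I\le cR^2/w_R$. As $\Delta_j\ge(U-4)(1-j/R)$,
\[
w_R\ge\left(\frac{U-4}{\lambda}\right)^{R-1}\frac{R!}{R^R}
\ge\left(\frac{U-4}{e\lambda}\right)^{R-1}.
\]
Moreover $R\le\nu$ and $U^{1-R}\le e^\nu U^{2-\nu}$. For $C$ large enough,
depending only on $\lambda$, we arrive at
\begin{equation}
\sum_{I\ni x}|I|\,y_I\le\eta,\qquad\sum_{I\ni x}\|Z_I\|\le1 .
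\label{eq:small}
\end{equation}
The second bound follows from $\tn{\Omega}_0\le1$ and
$\ell+1\le w_{\ell-1}$.

We now turn to the time evolution. Only the $Y_I$ lead out of the range of
$P$. For a unit vector $\phi=P\phi$, the vectors $Y_I\phi$ and $Y_{I'}\phi$
are orthogonal when $I$ and $I'$ are disjoint, because their carriers sit in
different places. Also, $Y_I=Y_I\chi_I$, where $\chi_I$ projects on the states
with at least one $\dw$ electron in $I$. So
\begin{align}
\|Q\tilde H\phi\|^2
&\le\sum_{I\cap I'\neq\emptyset}y_Iy_{I'}\|\chi_I\phi\|^2\nonumber\\
&\le\eta\sum_I|I|y_I\sum_{x\in I}\bra n_{x\dw}\ket\le\eta^2M .
\label{eq:QHP}
\end{align}
For any solution $\phi(t)$, the norm $\|Q\phi(t)\|$ changes at a rate of at
most $\|Q\tilde HP\|$, so that
\begin{equation}
\|Q\phi(t)\|\le\|Q\phi(0)\|+\eta t\sqrt M .
\label{eq:leak}
\end{equation}

To apply this to the groundstate, suppose that $f=0$ for $t\le0$. Then
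$\tilde H(0)$ is unitarily equivalent to the Hubbard Hamiltonian. At the given
$M$, let $E_0$ be its lowest eigenvalue, and let $E_s\ge E_0$ be that of
$P\tilde HP$ on the range of $P$. The operator $\sum_IP_IZ_IP_I$ conserves
every $q_x$. In a given charge configuration, we replace each doublon by a
$\dw$ electron and each hole by an $\up$ electron. This gives a trial state
for $E_s$ with the same $M$, and affects only the terms that touch a charged
site. By eqn.~(\ref{eq:small}), $\sum_IP_IZ_IP_I\ge E_s-N$. We also have
$\sum_IQ_IZ_IQ_I\ge-N$ and $H_0\ge(U/2-2)N$. Applying the Schwarz inequality
to $|\bra Y_I\ket|\le y_I\bra N_I\ket^{1/2}\bra\chi_I\ket^{1/2}$, we find in
the groundstate of $\tilde H(0)$
\begin{equation}
E_s\ge E_0\ge E_s+(U/2-4)\bra N\ket-2\eta\sqrt{M\bra N\ket}.
\label{eq:var}
\end{equation}
The Hubbard groundstate therefore has $\bra\hat N\ket\le M\eta^2$.

Equation~(\ref{eq:leak}) says nothing when $M\to\infty$, so we need a local
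version. Let $\Lambda$ be the set of sites within a distance $r$ of $x$. Let
$u$ be the evolution under $\tilde H$, and $u_\Lambda$ that under its terms
inside $\Lambda$. For even, time-dependent interactions whose terms are
bounded by $c\,4^{-\ell}$, as ours are, the Lieb-Robinson bound \cite{NSY}
gives
\[
\|u^\dagger q_x^2u-u_\Lambda^\dagger q_x^2u_\Lambda\|\le c\,e^{vt-r}.
\]
The constants $c,v$ are absolute, because the on-site terms are removed by an
interaction picture that preserves supports and norms. The argument for
eqn.~(\ref{eq:leak}) applies to $u_\Lambda$, with $M$ replaced by $2r+1$.
Since $q_x^2\le Q_\Lambda$,
\[
\|q_x^2\phi(t)\|\le\|Q_\Lambda\phi(0)\|+\eta t\sqrt{2r+1}+c\,e^{vt-r}.
\]
We take $r=\lceil vt+|\ln\eta|\rceil$, square, and average over $x$, using
$\sum_x\|Q_\Lambda\phi(0)\|^2\le(2r+1)\bra\hat N\ket_0$. This completes the
proof of our main result.

\medskip
\noindent{\bf Theorem.}
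{\it There are absolute constants $C,U_0$ such that the following holds for
$U\ge U_0$, $0\le F\le U/4$, every field obeying eqn.~(\ref{eq:slow}), and all
$L\ge3$ and $M$. Let the initial state be any state in the range of $\Pi(0)$
or, if $f=0$ for $t\le0$, the groundstate at the given $M$. Then, for all
$t\ge0$ and with $\eta$ from eqn.~(\ref{eq:eta}),}
\begin{gather}
1-\bra\Pi\ket_t\le M\eta^2(1+t)^2,
\label{eq:main1}\\
n(t)\equiv\frac{\bra\hat N\ket_t}{L}\le C\eta^2(1+t)^2(1+t+|\ln\eta|).
\label{eq:main2}
\end{gather}

Equation~(\ref{eq:main2}) is uniform in $L$. If we define the threshold by
$n(t)=e^{-\pi F_{\rm th}/F}$, it gives
\begin{equation}
\pi F_{\rm th}\ge2U[\ln U-O(1)]
\label{eq:Fth}
\end{equation}
for $(\ln U)/U\le F\le U/\ln U$ and all $t\le e^{U/F}$. For $F\le1/U$ the
insulator survives for a time of at least $e^{cU^2\ln U}$. Integrability has
not been used, and the proof is unchanged for bond-dependent hoppings of
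modulus at most one.

For chains with $L\le U^2/C$ the result can be stated without reference to
$W$. Let a pulse of duration $t$ act on the groundstate. Then the probability
that it deposits an energy above $U/2$ is at most $M\eta^2(2+t)^2$. To see
this we may assume $M\eta^2\le1$, so that $E_s\le E_0+1$ by
eqn.~(\ref{eq:var}). The spectrum of $P\tilde HP$ has a width of at most
$2L/g_1\le U/4$. Let $\Theta$ be the spectral projector of $\tilde H$ above
$E_0+U/2$ after the pulse. It obeys
$\tilde H\,\Theta P-\Theta P\,(P\tilde HP)=\Theta Q\tilde HP$, where the first
spectrum lies above the second by at least $U/4-1$. Hence
$\|\Theta P\|\le\eta\sqrt M$, and eqn.~(\ref{eq:main1}) gives the claim.

Let us now compare eqn.~(\ref{eq:Fth}) with the DDP prediction for $M=L/2$
\cite{OA,Oka12},
\[
F_{\rm th}^{\rm DDP}=\frac2\pi\int_0^{\Psi_{\rm cr}}2\varepsilon\,d\Psi .
\]
Here $\varepsilon$ is the holon energy at the imaginary momentum $i\Psi$, and
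it vanishes at $\Psi_{\rm cr}$. The integral can be done. Melzer's expansion
of the dispersion relation (eqn.~(2.3) of ref.~\cite{Melzer}), continued to a
rapidity with $\sin k=iU\theta/2\pi$, reads in our units
\begin{align*}
\varepsilon&=\frac8\pi\sum_{n=1,3,\ldots}
K_1\!\left(\frac{2\pi n}{U}\right)\frac{\cos n\theta}{n},\\
\Psi&=\frac4\pi\sum_{n=1,3,\ldots}
K_0\!\left(\frac{2\pi n}{U}\right)\frac{\sin n\theta}{n},
\end{align*}
with $K_{0,1}$ the modified Bessel functions. The gap closes at
$\theta=\pi/2$, and the $\cos n\theta$ are orthogonal on $[0,\pi/2]$. For
every $U>0$ we thus have
\begin{equation}
F_{\rm th}^{\rm DDP}=\frac{32}{\pi^2}\sum_{n=1,3,\ldots}\frac1n
K_0\!\left(\frac{2\pi n}{U}\right)K_1\!\left(\frac{2\pi n}{U}\right).
\label{eq:closed}
\end{equation}
At $U=8$ two terms already give the value $1.668$ quoted in
ref.~\cite{Oka12}. For large $U$ we use that $K_0(z)K_1(z)$ differs from
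$[\ln(2/z)-\gamma]/z$ by at most $c\min(z^{1/2},z^{-1/2})$, with $\gamma$
Euler's constant. This yields
\begin{gather}
\pi F_{\rm th}^{\rm DDP}=2U\ln(U/c_0)+O(1),\\
c_0=\pi\exp\Big(\gamma+\frac8{\pi^2}\sum_{n=1,3,\ldots}\frac{\ln n}{n^2}\Big)
\simeq7.85 .
\nonumber
\end{gather}
The leading term coincides with eqn.~(\ref{eq:Fth}). In that range of fields,
the states omitted in the DDP treatment therefore cannot lower the threshold
at this order. On the other hand, the approximation
$F_{\rm th}\simeq\Delta_{\rm Mott}/2\xi$ in terms of the gap and the
correlation length leads to a rate $\propto({\rm const}/U)^{\pi U/2F}$ at
large $U$ (eqn.~(40) of ref.~\cite{Oka12}). Since $\pi/2<2$, this rate is
excluded by eqn.~(\ref{eq:main2}) as $U\to\infty$ at fixed $F$.

Finally, we show that breakdown does occur on the time scale of the theorem.
We take a constant field $F>0$ and one flipped spin, the sector studied in
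ref.~\cite{LP}. On the infinite chain we use the basis
$(-1)^{x+r}c^\dagger_{x\dw}c_{x+r\up}|\!\up\up\cdots\ket$. At zero total
momentum the Hamiltonian for the relative coordinate is
\[
(h\varphi)_r=-2(\varphi_{r+1}+\varphi_{r-1})+(U-Fr-U\delta_{r0})\varphi_r ,
\]
and $r=0$ is the insulating state. Without the $\delta_{r0}$ term, the
eigenvectors are the Bessel functions $J_{m-r}\equiv J_{m-r}(4/F)$, with
energies $U-mF$. Hence every root of
\[
\mathcal G(E)\equiv\sum_m\frac{J_m^2}{U-mF-E}=\frac1U
\]
is an eigenvalue of $h$, whose eigenvector has the weight
$1/[U^2\mathcal G'(E)]$ at $r=0$.

We fix $F$ and tune $U$ to the $n$th resonance by
$F/U=\sum_{m\neq n}J_m^2/(n-m)$. The $J_m^2$ are even in $m$, sum to one, and
decay faster than exponentially. So $U=nF[1+O(n^{-2})]$ as $n\to\infty$. For
$E=U-nF+\delta$ with $|\delta|\le F/2$, the eigenvalue equation becomes
\[
\frac{J_n^2}{\delta^2}
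=\sum_{m\ne n}\frac{J_m^2}{(n-m)F[(n-m)F-\delta]}
=\frac{1+o(1)}{U^2}.
\]
It has roots $\delta_\pm=\pm UJ_n[1+o(1)]$, each with the weight $1/2+o(1)$.
The probability of remaining at $r=0$ is therefore $o(1)$ at
\begin{equation}
t_*=\frac{\pi}{\delta_+-\delta_-}
\simeq\frac{\pi\sqrt{2\pi n}}{2U}\left(\frac{U}{2e}\right)^{U/F},
\label{eq:tstar}
\end{equation}
where we have used $J_n\simeq(2/F)^n/n!$.

A total momentum $k$ only multiplies the hopping in $h$ by $\cos(k/2)$. A
broad wave packet in a long open chain thus follows this evolution up to $t_*$
as accurately as we wish. For $M=1$ we also have $\|W-1\|\le c/U$ for all $L$,
because $a_b$ and $A_I$ vanish unless their interval contains the $\dw$
electron. So there are states in the range of $\Pi$ with
$1-\bra\Pi\ket_{t_*}=1-o(1)$. Equation~(\ref{eq:main1}) would then be false
with $\eta$ replaced by $(2e/U)^{U/F}$. Since $\nu=U/F-O(1)$ at fixed $F$, the
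shortest lifetime $t_{\rm life}$ in this sector obeys
\begin{equation}
\ln t_{\rm life}=\frac UF[\ln U+O(1)]
\end{equation}
along these resonances, and the leading exponent of the theorem cannot be
improved.

In conclusion, we have proved the Schwinger-Landau-Zener suppression of
carrier production for the strongly coupled Hubbard chain, in the
thermodynamic limit and for every spin state. The leading exponent is the one
predicted by the Bethe ansatz, and is the best possible for a bound that holds
for all spin states. Our constants $C$ and $U_0$ are large and have not been
optimized, so at moderate $U$ eqn.~(\ref{eq:closed}) still rests on the DDP
assumption. The constant $c_0$, the prefactor of the rate, a matching lower
bound on carrier production in the unpolarized groundstate, and the true
exponent at fields below the exchange energy remain to be established
rigorously.

\begin{thebibliography}{99}
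\bibitem{Taguchi} Y. Taguchi, T. Matsumoto, and Y. Tokura,
Phys. Rev. B {\bf 62}, 7015 (2000).
\bibitem{Greiner} M. Greiner {\it et al.}, Nature {\bf 415}, 39 (2002).
\bibitem{Oka03} T. Oka, R. Arita, and H. Aoki,
Phys. Rev. Lett. {\bf 91}, 066406 (2003);
T. Oka and H. Aoki, {\it ibid.} {\bf 95}, 137601 (2005).
\bibitem{OA} T. Oka and H. Aoki, Phys. Rev. B {\bf 81}, 033103 (2010);
arXiv:0903.2707.
\bibitem{DDP} A. M. Dykhne, Sov. Phys. JETP {\bf 14}, 941 (1962);
J. P. Davis and P. Pechukas, J. Chem. Phys. {\bf 64}, 3129 (1976).
\bibitem{Fukui} T. Fukui and N. Kawakami, Phys. Rev. B {\bf 58}, 16051 (1998).
\bibitem{Oka12} T. Oka, Phys. Rev. B {\bf 86}, 075148 (2012); arXiv:1105.3145.
\bibitem{Takasan} K. Takasan, M. Nakagawa, and N. Kawakami, arXiv:1908.06107.
\bibitem{numerics} M. Eckstein, T. Oka, and P. Werner,
Phys. Rev. Lett. {\bf 105}, 146404 (2010);
T. Hansen, L. B. Madsen, and Y. Murakami, arXiv:2503.22481.
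\bibitem{LP} Z. Lenar\v{c}i\v{c} and P. Prelov\v{s}ek,
Phys. Rev. Lett. {\bf 108}, 196401 (2012).
\bibitem{ADHH} D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers,
Commun. Math. Phys. {\bf 354}, 809 (2017).
\bibitem{YL} C. Yin and A. Lucas, Phys. Rev. Lett. {\bf 131}, 050402 (2023).
\bibitem{Teufel} S. Teufel, Commun. Math. Phys. {\bf 373}, 621 (2020).
\bibitem{YSL} C. Yin, F. M. Surace, and A. Lucas, arXiv:2408.05261.
\bibitem{SW} N. Datta, R. Fern\'andez, J. Fr\"ohlich, and L. Rey-Bellet,
Helv. Phys. Acta {\bf 69}, 752 (1996);
S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. {\bf 326}, 2793 (2011).
\bibitem{BHM} S. Bravyi, M. B. Hastings, and S. Michalakis,
J. Math. Phys. {\bf 51}, 093512 (2010).
\bibitem{FP} J. Fr\"ohlich and A. Pizzo,
Commun. Math. Phys. {\bf 375}, 2039 (2020).
\bibitem{Nenciu} G. Nenciu, Commun. Math. Phys. {\bf 152}, 479 (1993).
\bibitem{Araki} H. Araki, Commun. Math. Phys. {\bf 14}, 120 (1969);
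D. A. Abanin, W. De Roeck, and F. Huveneers,
Phys. Rev. Lett. {\bf 115}, 256803 (2015).
\bibitem{NSY} B. Nachtergaele, R. Sims, and A. Young,
Contemp. Math. {\bf 717}, 93 (2018).
\bibitem{Melzer} E. Melzer, Nucl. Phys. B {\bf 443}, 553 (1995);
arXiv:cond-mat/9410043.
\end{thebibliography}

\end{document}
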